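\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wN}{\widetilde{N}}

\begin{document}

\title[Distance to secant varieties]{Flattenings and the distance to secant varieties of the Segre product of $n$ projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a unit tensor whose flattenings have mean squared distance $\varepsilon^2$ from the matrices of rank at most $r$ lies within squared distance $2\varepsilon^2+\delta$ of a tensor of rank $(r/\delta)^{O(\log(r/\delta))}$, whatever the number and the dimensions of the factors. The constant $2$ is optimal. In particular, every approximate matrix product state under permutations is close to a superposition of boundedly many product states.
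\end{abstract}

\maketitle

\section{Introduction}

Approximation by tensors of low rank is a basic task in numerical analysis and in the study of quantum many-body systems. The distance from a matrix to the matrices of low rank is given by its singular values, and it is natural to ask how far the singular values of the flattenings of a tensor control its distance to a secant variety of the Segre variety. When there are many factors, the interest lies in estimates which do not depend on their number.

\subsection{Singular values of flattenings}

Let $A_1,\dots,A_n$ be complex Hilbert spaces of finite dimension, let $X=Seg(\mathbb{P}A_1\times\cdots\times\mathbb{P}A_n)$, and let $\widehat\sigma_R(X)\subset A_1\otimes\cdots\otimes A_n$ be the cone over the $R$-th secant variety of $X$, that is, the closure of the set of sums of $R$ product tensors. For $I\subset[n]=\{1,\dots,n\}$ we put $A_I=\bigotimes_{i\in I}A_i$, with $A_\emptyset=\mathbb{C}$. Logarithms are to base $2$.

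\begin{definition}
Let $T\in A_{[n]}$ and $I\subset[n]$, and let $s_1\geq s_2\geq\cdots$ be the singular values of the flattening $T\in A_I\otimes A_{I^c}$. Define
\[
e_r(T,I)=\Big(\sum_{j>r}s_j^2\Big)^{1/2},\qquad
E_r(T)=2^{-n}\sum_{I\subset[n]}e_r(T,I)^2 .
\]
\end{definition}

Thus $e_r(T,I)$ is the distance from the flattening to the matrices of rank at most $r$, and so $E_R(T)\leq\dist(T,\widehat\sigma_R(X))^2$. We are concerned with inequalities in the other direction. The classical one comes from the higher order singular value decomposition.

\begin{theorem}[\cite{DDV}]
$\dist(T,\widehat\sigma_{r^n}(X))^2\leq\sum_{i=1}^n e_r(T,\{i\})^2$.
\end{theorem}

Here both the rank and the error grow with $n$. For $r=1$, Harrow and Montanaro removed this dependence in their analysis of the product test (see also \cite{SW}). Their result implies the following.

\begin{theorem}[\cite{HM}]
There is an absolute constant $C$ such that $\dist(T,\widehat\sigma_1(X))^2\leq C\,E_1(T)$.
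\end{theorem}

For general $r$ the problem was studied by Florido-Llin\`as, Alhambra, Trivedi, Schuch, P\'erez-Garc\'ia and Cirac \cite{F}. They call a unit tensor with $e_r(T,I)\leq\varepsilon$ for all $I$ an \emph{approximate matrix product state under permutations}, and the question is whether such a tensor must be close to a sum of product tensors whose number does not grow with $n$. They prove this for families of translation invariant matrix product states when $\varepsilon<c/r$, where $c$ depends on the family, and they obtain a related statement under exponential decay of correlations. The case of an arbitrary tensor is left open in \cite{F}.

\subsection{Main results}

We answer this question with no hypothesis on the tensor.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $r\geq1$ be an integer, let $0<\delta\leq1/2$, and let $R\geq(r/\delta)^{C\log(r/\delta)}$ be an integer. Then for every $n$, all $A_1,\dots,A_n$ and every $T\in A_1\otimes\cdots\otimes A_n$,
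\[
\dist(T,\widehat\sigma_R(X))^2\leq 2E_r(T)+\delta\|T\|^2 .
\]
\end{theorem}

\begin{proposition}
\label{prop:sharp}
The constant $2$ in Theorem~\ref{thm:main} cannot be lowered, even if $E_r(T)$ is replaced by $\max_I e_r(T,I)^2$ and $R$ is allowed to be an arbitrary function of $r$, $\delta$ and $n$.
\end{proposition}

For a unit tensor, the entanglement entropy of a flattening is $\sum_j s_j^2\log(1/s_j^2)$.

\begin{corollary}
\label{cor:main}
Let $\|T\|=1$ and $0<\delta\leq1/2$.

$1$. If $e_r(T,I)\leq\varepsilon$ for all $I$, then there is a sum $U$ of $(r/\delta)^{O(\log(r/\delta))}$ product tensors with $\|T-U\|^2\leq2\varepsilon^2+\delta$.

$2$. If the mean of the entanglement entropy over all $I\subset[n]$ is at most $H$, where $H\geq1$, then there is a sum $U$ of $2^{O(H^2/\delta^2)}$ product tensors with $\|T-U\|^2\leq\delta$.
\end{corollary}

The first statement is nontrivial for every $\varepsilon<1/\sqrt2$, and the example proving Proposition~\ref{prop:sharp} shows that no such statement holds for $\varepsilon>1/\sqrt2$ and $r\geq2$. We do not claim that the quasi-polynomial bound on $R$ is optimal, and our argument does not cover $\delta=0$. All implied constants in this paper are absolute.

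\subsection{Osculating spaces and the product test}

We fix some notation and recall the standard facts that will be used. A \emph{frame} on $J\subset[n]$ is a tuple $p=(p_j)_{j\in J}$ of unit vectors $p_j\in A_j$. It gives an orthogonal decomposition and an operator
\begin{equation}
\label{eq:frame}
A_J=\bigoplus_{Y\subset J}\Big(\bigotimes_{j\in Y}p_j^{\perp}\otimes\bigotimes_{j\in J\setminus Y}\mathbb{C}p_j\Big),
\qquad N_p=\sum_{j\in J}(1-p_jp_j^*).
\end{equation}
On the summand indexed by $Y$, the operator $N_p$ is multiplication by $|Y|$. The sum $O_k(p)$ of the summands with $|Y|\leq k$ is the $k$-th osculating space of the Segre variety at $\bigotimes_jp_j$, and we write $\Pi_{p,k}$ for the orthogonal projection onto it. In particular $O_1(p)$ is the affine tangent space, whose elements have border rank at most $2$. For two frames on $J$ we put
\[
D(p,q)=\sum_{j\in J}\big(1-|\ip{p_j}{q_j}|^2\big),
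\]
and we write $\wN_p=N_p\otimes1+1\otimes N_p$, an operator on $A_J\otimes A_J$. An operator on some of the factors is always extended by the identity on the others.

Let $\rho_I(T)$ be the partial trace of $TT^*$ over $A_{I^c}$. Its nonzero eigenvalues are the nonzero $s_j^2$. Let $P_i^+$ and $P_i^-$ be the projections of $A_i\otimes A_i$ onto $S^2A_i$ and $\wedge^2A_i$, and put
\[
P_I^+=\prod_{i\in I}P_i^+,\qquad \Lambda_J=\sum_{j\in J}P_j^-,\qquad P(T)=\|P^+_{[n]}(T\otimes T)\|^2 .
\]
For a unit tensor, $P(T)$ is the acceptance probability of the product test.

\begin{proposition}[\cite{HM}]
$P(T)=2^{-n}\sum_{I\subset[n]}\tr\rho_I(T)^2$.
\end{proposition}

Put $\|T\|_{(r)}=(\|T\|^2-E_r(T))^{1/2}$. This is the quadratic mean over $I$ of the matrix norms $(\sum_{j\leq r}s_j^2)^{1/2}$, so it is a norm. Since $\sum_{j\leq r}s_j^2\leq(r\tr\rho_I(T)^2)^{1/2}$, we have
\begin{equation}
\label{eq:purity}
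\|T\|_{(r)}^4\leq r\,P(T).
\end{equation}

\begin{theorem}[{\cite[Chapter V]{B}}]
\label{thm:loewner}
The functions $\sqrt x$ and $x/(x+w)$, where $w>0$, are operator monotone on $[0,\infty)$. The function $\log x$ is operator monotone and operator concave on $(0,\infty)$.
\end{theorem}

\subsection{Outline of the proof of the main result}

The proof has four steps, which occupy the first four parts of the next section.

\textbf{Step 1}: If $\|T\|=1$ and $P(T)\geq2^{-\kappa}$, then $T$ has a component of norm $2^{-O(\kappa)}$ in an osculating space of order $O(\kappa)$. Symmetrizing $T\otimes T$ in a random set of factors leaves, on the other factors, a mixture of squares $\phi\otimes\phi$ with $\phi$ typically close to an osculating space. The two copies of $T$ are independent, and this forces the base points of these spaces to cluster. We do this for two disjoint sets of factors and glue the results. The use of a random set of factors to decorrelate the others follows Brand\~ao and Harrow \cite{BH}. For functions on a product space, $P^{1/4}$ is the swap norm of Bhangale, Khot, Liu and Minzer, who proved an inverse theorem for it in terms of random restrictions \cite{BKLM}.

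\textbf{Step 2}: By convex duality, as in \cite{G}, we write $T=V+W$, where $\|W\|_{(r)}$ is small and $V$ is close to a sum of few vectors from osculating spaces.

\textbf{Step 3}: For a tensor with a bounded number of factors we analyze the truncation of \cite{DDV}. On average, essentially half of the discarded part, measured in squared norm, is missed by the best rank $r$ approximation of a flattening. This is the source of the constant $2$.

\textbf{Step 4}: We collect the $n$ factors at random into a bounded number of groups. Within each group, $V$ essentially involves only tangent vectors of the Segre variety. Step 3, applied to the groups, then produces a tensor of small border rank with respect to the original factors.

\section{Proof of the main theorem}

Throughout the proof we assume $\|T\|=1$. All random variables take finitely many values.

\subsection{Step 1: Tensors with $P(T)\geq2^{-\kappa}$}

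\begin{lemma}
\label{lem:frames}
Let $p,q$ be frames on $J$, let $l\geq0$ be an integer, and let $Q$ be the spectral projection of $\Lambda_J$ for the interval $[0,2l]$. Let $x\in O_l(p)$ and $y\in O_l(q)$ have norm at most $1$. Then:

$1$. $N_q\leq2N_p+2D(p,q)$;

$2$. $Q(x\otimes x)=x\otimes x$;

$3$. $\|Q(x\otimes y)\|^2\leq2^{6l}e^{-D(p,q)/8}$.
\end{lemma}

\begin{proof}
Put $d_j=1-|\ip{p_j}{q_j}|^2$. A unit vector $v\in A_j$ satisfies $\|(1-q_jq_j^*)v\|\leq\sqrt{d_j}+\|(1-p_jp_j^*)v\|$. Hence $1-q_jq_j^*\leq2(1-p_jp_j^*)+2d_j$, and summing over $j$ gives $1$.

The operators $\Lambda_J$ and $\wN_p$ commute, and $\Lambda_J\leq\wN_p$ because $P_j^-$ kills $p_j\otimes p_j$. This gives $2$.

For $3$, we have $Q\leq2^{2l}\bigotimes_j(1-\frac12P_j^-)$. Also $x\otimes y$ is the image of a vector of norm at most $2^{2l}$ under $2^{-N_p}\otimes2^{-N_q}=\bigotimes_jt_j$, where $t_j$ is a positive operator on $A_j\otimes A_j$ which fixes $p_j\otimes q_j$ and has norm at most $1/2$ on its orthogonal complement. So it suffices to show that $t_j(1-\frac12P_j^-)t_j\leq1-d_j/8$. Let $\xi\in A_j\otimes A_j$ be a unit vector whose component orthogonal to $p_j\otimes q_j$ has norm $s$. Then $\|t_j\xi\|^2\leq1-\frac34s^2$. Using $\|P_j^-(p_j\otimes q_j)\|^2=d_j/2$ and $\|u+v\|^2\geq\frac12\|u\|^2-\|v\|^2$, we get $\|P_j^-t_j\xi\|^2\geq\frac14(1-s^2)d_j-\frac14s^2$. Therefore
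\[
\|t_j\xi\|^2-\tfrac12\|P_j^-t_j\xi\|^2\leq1-\tfrac58s^2-\tfrac18(1-s^2)d_j\leq1-\tfrac18d_j.\qedhere
\]
\end{proof}

For $I\subset[n]$ put $Z_I=\|P_I^+(T\otimes T)\|^2$, so that $Z_I\geq P(T)>0$, and put
\[
\Theta_I=Z_I^{-1/2}P_I^+(T\otimes T),\qquad\mu_I=\ip{\Theta_I}{\Lambda_{I^c}\Theta_I}.
\]

\begin{lemma}
\label{lem:half}
There is an absolute constant $C_1$ such that the following holds. Let $K\geq1$, and put $w=2^{-C_1K}$ and $f(x)=x/(x+w)$. If $Z_I\geq2^{-K}$ and $\mu_I\leq K$, then there is a random frame $c$ on $I^c$ such that $F=\E\,2^{-\wN_c}$ satisfies
\[
\ip{\Theta_I}{f(F)\Theta_I}\geq0.9 .
\]
\end{lemma}

\begin{proof}
Put $J=I^c$ and $\rho=\rho_J(T)$. By Schur's lemma, $P_i^+$ is a positive multiple of the mean of $vv^*\otimes vv^*$ over the unit sphere of $A_i$, so by Carath\'eodory's theorem it is a finite positive combination of such operators. Substituting these combinations into $P_I^+$ and normalizing the resulting contractions of $T$, we obtain a random unit vector $\phi\in A_J$ such that, for every operator $B\geq0$ on $A_J\otimes A_J$,
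\begin{equation}
\label{eq:mixture}
\E\ip{\phi\otimes\phi}{B(\phi\otimes\phi)}=\ip{\Theta_I}{B\Theta_I}\leq2^K\tr B(\rho\otimes\rho).
\end{equation}
The inequality holds because $P_I^+\otimes B\leq1\otimes B$.

For $j\in J$ let $c_j$ be a unit eigenvector of $\rho_{\{j\}}(\phi)$ for its largest eigenvalue $\lambda_j$. This defines the frame $c=c(\phi)$. We have
\[
\|P_j^-(\phi\otimes\phi)\|^2=\tfrac12\big(1-\tr\rho_{\{j\}}(\phi)^2\big)\geq\tfrac12(1-\lambda_j),
\]
so $\E\ip{\phi}{N_c\phi}\leq2\mu_I\leq2K$. Call $\phi$ \emph{tame} if $\ip{\phi}{N_c\phi}\leq200K$. This has probability at least $0.99$.

\smallskip
\textbf{Claim}: Put $\beta=10^{-10}2^{-K-2}$. There is $\Delta=O(K)$ such that, for every event $\mathcal{E}$ of probability at least $0.01$ on which $\phi$ is tame, two independent samples $\phi,\psi$ conditioned on $\mathcal{E}$ satisfy $D(c(\phi),c(\psi))\leq\Delta$ with probability at least $\beta$.
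\smallskip

To prove the claim, write $\E'$ for the expectation conditioned on $\mathcal{E}$. Put $\zeta=0.01$, $l=\lceil200K/\zeta^2\rceil$ and $\phi^\circ=\Pi_{c(\phi),l}\phi$, so that $\|\phi-\phi^\circ\|\leq\zeta$ on $\mathcal{E}$. Following Datta and Renner \cite{DR}, put
\[
\omega=\E'\phi^\circ(\phi^\circ)^*,\qquad S=\omega+\zeta^2\rho,\qquad\Gamma=\omega^{1/2}S^{-1/2},
\]
where $S^{-1/2}$ is taken to be zero on the kernel of $S$. Then $\Gamma^*\Gamma\leq1$ and $\Gamma S\Gamma^*=\omega$, so $\Gamma\rho\Gamma^*\leq\zeta^{-2}\omega$. Since $2-\Gamma-\Gamma^*\geq0$ and $S^{1/2}\geq\omega^{1/2}$,
\begin{align*}
\E'\|\phi^\circ-\Gamma\phi^\circ\|^2&\leq\tr\omega(2-\Gamma-\Gamma^*)\leq\tr S(2-\Gamma-\Gamma^*)\\
&=2\tr S-2\tr\omega^{1/2}S^{1/2}\leq2\tr(S-\omega)=2\zeta^2 .
\end{align*}
Hence $\E'\|\Gamma\phi-\phi^\circ\|\leq3\zeta$. Let $Q$ be as in Lemma~\ref{lem:frames}. By part $2$ of that lemma,
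\[
\E'\|Q(\Gamma\phi\otimes\Gamma\phi)\|\geq\E'\big(\|\phi^\circ\|^2-2\|\Gamma\phi-\phi^\circ\|\big)\geq0.9 .
\]
Now apply \eqref{eq:mixture} to $B=(\Gamma\otimes\Gamma)^*Q(\Gamma\otimes\Gamma)$. We get
\[
\tfrac12\leq\E'\|Q(\Gamma\phi\otimes\Gamma\phi)\|^2\leq100\cdot2^K\zeta^{-4}\tr Q(\omega\otimes\omega),
\]
that is, $\E'\|Q(\phi^\circ\otimes\psi^\circ)\|^2\geq2\beta$. Define $\Delta$ by $2^{6l}e^{-\Delta/8}=\beta$. By part $3$ of Lemma~\ref{lem:frames}, the pairs with $D(c(\phi),c(\psi))>\Delta$ contribute at most $\beta$ to this expectation. Since $\|Q(\phi^\circ\otimes\psi^\circ)\|\leq1$, the claim follows.

Call a tame value $\phi$ \emph{popular} if an unconditioned sample $\psi$ satisfies $D(c(\phi),c(\psi))\leq\Delta$ with probability at least $\beta/100$. If the event that $\phi$ is tame and not popular had probability at least $0.01$, it would contradict the claim. So $\phi$ is popular with probability at least $0.98$.

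Fix a popular $\phi$, and write $\E''$ for the expectation over $\psi$ conditioned on $D(c(\phi),c(\psi))\leq\Delta$. Then $F\geq\frac{\beta}{100}\E''2^{-\wN_{c(\psi)}}$. By Theorem~\ref{thm:loewner} and part $1$ of Lemma~\ref{lem:frames},
\[
0\leq-\log F\leq\log(100/\beta)+\E''\wN_{c(\psi)}\leq\log(100/\beta)+2\wN_{c(\phi)}+4\Delta .
\]
Thus $-\log F$ has mean at most $C'K$ in the vector $\phi\otimes\phi$, for an absolute constant $C'\geq1$. By Markov's inequality, the spectral measure of $F$ in this vector gives mass at least $0.99$ to $[2^{-100C'K},1]$. With $C_1=200C'$ we have $f\geq0.99$ on this interval. By \eqref{eq:mixture}, $\ip{\Theta_I}{f(F)\Theta_I}\geq0.98\cdot0.99^2\geq0.9$.
\end{proof}

\begin{proposition}
\label{prop:inverse}
There is an absolute constant $C_2\geq1$ such that, if $\|T\|=1$, $\kappa\geq1$, $P(T)\geq2^{-\kappa}$ and $k=\lceil C_2\kappa\rceil$, then $\|\Pi_{p,k}T\|^2\geq2^{-k-1}$ for some frame $p$ on $[n]$.
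\end{proposition}

\begin{proof}
For $Y\subset[n]$ let $Q_Y=P^+_{Y^c}\prod_{i\in Y}P_i^-$. These projections are mutually orthogonal and sum to $1$. Put $\pi(Y)=\|Q_Y(T\otimes T)\|^2$, and put $\Psi_Y=\pi(Y)^{-1/2}Q_Y(T\otimes T)$ when $\pi(Y)\neq0$. Choose pairwise disjoint subsets $Y,I_1,I_2$ of $[n]$ at random, giving each triple the probability
\[
z^{-1}3^{-n}2^{|Y|}\pi(Y),\qquad\text{where}\quad z=\sum_Y(2/3)^{|Y|}\pi(Y)\geq\pi(\emptyset)\geq2^{-\kappa}.
\]
Summing over $I_2$, we see that the law of $Y$ given $I_1$ is $\pi(Y)/Z_{I_1}$ on the subsets of $I_1^c$. Hence, for any operator $B$ which depends only on $I_1$ and commutes with all the $Q_Y$,
\begin{equation}
\label{eq:conditional}
\E\big[\ip{\Psi_Y}{B\Psi_Y}\bigm|I_1\big]=\ip{\Theta_{I_1}}{B\Theta_{I_1}}.
\end{equation}
The same holds for $I_2$. In particular $\E[\,|Y|\mid I_1]=\mu_{I_1}$. Since $\E(3/2)^{|Y|}=1/z\leq2^\kappa$, Jensen's inequality gives $\E|Y|\leq2\kappa$. Put $K=200\kappa$. Then each of the events $|Y|>K$, $\mu_{I_1}>K$ and $\mu_{I_2}>K$ has probability at most $0.01$.

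Let $w$ and $f$ be as in Lemma~\ref{lem:half}. For each $I$ with $\mu_I\leq K$ let $c^I$ be the random frame on $I^c$ given by that lemma, and for the other $I$ let $c^I$ be any frame on $I^c$. For $J\subset I^c$ let $F(I,J)$ be the mean of $2^{-\wN_q}$, where $q$ is the restriction of $c^I$ to $J$. This operator commutes with all the $Q_Y$, and $F(I,J)\geq F(I,I^c)$. Put
\[
F_1=F(I_1,I_1^c),\qquad F_2=F(I_2,I_1).
\]
By Theorem~\ref{thm:loewner}, $f(F_2)\geq f(F(I_2,I_2^c))$. So \eqref{eq:conditional} and Lemma~\ref{lem:half} give $\E\ip{\Psi_Y}{f(F_i)\Psi_Y}\geq0.89$ for $i=1,2$. The operators $F_1$ and $F_2$ act on disjoint sets of factors, so they commute, and
\[
w^{-2}F_1F_2\geq f(F_1)f(F_2)\geq f(F_1)+f(F_2)-1 .
\]
The middle operator lies between $0$ and $1$, and its expectation in $\Psi_Y$ has mean at least $0.78$. Discarding the event $|Y|>K$, we obtain
\[
\frac{w^2}{2}\leq\E\big[\mathbf{1}_{|Y|\leq K}\ip{\Psi_Y}{F_1F_2\Psi_Y}\big]
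\leq2^{K+\kappa}\,3^{-n}\sum_{I_1\cap I_2=\emptyset}\ip{T\otimes T}{F_1F_2(T\otimes T)}.
\]
In the last inequality we extended the sum to all $Y$, using that $F_1F_2$ is positive and commutes with the $Q_Y$.

There are $3^n$ pairs $(I_1,I_2)$, and each $F_1F_2$ is a convex combination of operators $2^{-\wN_p}=2^{-N_p}\otimes2^{-N_p}$ with $p$ a frame on $[n]$. Hence some $p$ satisfies $\ip{T}{2^{-N_p}T}^2\geq w^22^{-K-\kappa-1}$, and so $\ip{T}{2^{-N_p}T}\geq2^{-C_2\kappa}\geq2^{-k}$ for an absolute $C_2$. On the other hand $\ip{T}{2^{-N_p}T}\leq\|\Pi_{p,k}T\|^2+2^{-k-1}$.
\end{proof}

\subsection{Step 2: The decomposition $T=V+W$}

We fix the parameters
\begin{gather*}
\eta=\delta/32,\qquad\kappa=\log(r/\eta^4),\qquad k=\lceil C_2\kappa\rceil,\qquad\lambda=2^{-k-\kappa},\\
M=\lceil(\lambda\eta)^{-2}\rceil,\qquad m=k^2M .
\end{gather*}
Thus $k=O(\log(r/\delta))$, and $M$ and $m$ are $(r/\delta)^{O(1)}$.

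\begin{lemma}
\label{lem:decomposition}
We can write $T=V+W$ so that, for some $a\in[0,1/\lambda]$:

$1$. $\re\ip{V}{W}=\lambda a$, and hence $\|V\|^2+2\lambda a+\|W\|^2=1$;

$2$. $\|\Pi_{p,k}W\|\leq\lambda$ for every frame $p$ on $[n]$, and $\|W\|_{(r)}\leq\eta$;

$3$. there are frames $p^1,\dots,p^M$ and vectors $V_j\in O_k(p^j)$ with $\|V_j\|\leq a/M$ and $\|V-\sum_jV_j\|\leq\eta$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the convex hull of the union of the unit balls of the spaces $O_k(p)$. It is compact, invariant under scalars of modulus $1$, and spans $A_{[n]}$. So it is the unit ball of a norm, and the dual norm is $\|W\|_*=\max_p\|\Pi_{p,k}W\|$. Let $W$ be the point nearest to $T$ in the convex set $\{\|\cdot\|_*\leq\lambda\}$, put $V=T-W$, and let $a\geq0$ be the least number with $V\in a\mathcal{C}$. The nearest point maximizes $\re\ip{V}{\cdot}$ on this set, so $\re\ip{V}{W}=\lambda a$. This proves $1$, and shows that $a\leq1/\lambda$ and $\|V\|,\|W\|\leq1$.

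Suppose that $P(W)\geq2^{-\kappa}$. Then $\|W\|^4\geq2^{-\kappa}$, and Proposition~\ref{prop:inverse} applies to $W/\|W\|$. It gives $\|W\|_*^2\geq2^{-k-1-\kappa/2}>\lambda^2$, a contradiction. So $P(W)<2^{-\kappa}$, and $2$ follows from \eqref{eq:purity}.

Statement $3$ is Maurey's sampling argument \cite{P}. The vector $V$ is the mean of a random vector of norm at most $a$, each value of which lies in some $O_k(p)$. The average of $M$ independent samples has mean squared distance at most $a^2/M\leq\eta^2$ from $V$.
\end{proof}

Both $\|V\|_{(r)}$ and $\|T\|_{(r)}$ are at most $1$, and they differ by at most $\eta$. So part $1$ gives
\begin{equation}
\label{eq:EV}
E_r(V)\leq E_r(T)-2\lambda a-\|W\|^2+2\eta .
\end{equation}

\subsection{Step 3: Truncation of a tensor with $2m$ factors}

\begin{lemma}
\label{lem:crossing}
Let $\xi\in B_1\otimes B_2\otimes B_3\otimes B_4$, where the $B_i$ are finite dimensional Hilbert spaces, and suppose that $\rho_{\{1\}}(\xi)\leq\tau$. Then
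\[
e_r(\xi,\{1,3\})^2+e_r(\xi,\{2,3\})^2\geq\|\xi\|^2-2\sqrt{r^3\tau}\,\|\xi\| .
\]
\end{lemma}

\begin{proof}
Let $\xi'=\sum_{\alpha\leq r}s_\alpha x_\alpha\otimes x'_\alpha$ and $\xi''=\sum_{\gamma\leq r}t_\gamma y_\gamma\otimes y'_\gamma$ be the truncated singular value decompositions of the two flattenings, with unit vectors $x_\alpha\in B_1\otimes B_3$, $x'_\alpha\in B_2\otimes B_4$, $y_\gamma\in B_2\otimes B_3$ and $y'_\gamma\in B_1\otimes B_4$. Then
\[
0\leq\|\xi-\xi'-\xi''\|^2=\|\xi\|^2-\|\xi'\|^2-\|\xi''\|^2+2\re\ip{\xi'}{\xi''}.
\]
The left side of the asserted inequality is $2\|\xi\|^2-\|\xi'\|^2-\|\xi''\|^2$, so it suffices to show that $|\ip{\xi'}{\xi''}|\leq\sqrt{r^3\tau}\,\|\xi\|$.

Taking the partial trace over $B_3$ in $s_\alpha^2x_\alpha x_\alpha^*\leq\rho_{\{1,3\}}(\xi)$, we find that the matrix $s_\alpha x_\alpha$ has operator norm at most $\sqrt\tau$. Up to transposes and complex conjugates, $\ip{s_\alpha x_\alpha\otimes x'_\alpha}{y_\gamma\otimes y'_\gamma}$ is the trace of the product of the four matrices $s_\alpha x_\alpha$, $y_\gamma$, $x'_\alpha$, $y'_\gamma$. The last three have Hilbert--Schmidt norm $1$, so this trace has modulus at most $\sqrt\tau$. Summing over $\alpha$ and $\gamma$, and using $\sum_{\gamma\leq r}t_\gamma\leq\sqrt r\,\|\xi\|$, gives the bound.
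\end{proof}

Let $\Omega=[m]\times\{\pm1\}$, and let $g:[n]\to\Omega$ be any map. We call its fibers $G_u$, $u\in\Omega$, the \emph{groups}; some may be empty. For $s\in\{\pm1\}^m$ let $I(s)$ be the union of the groups $G_{(b,s_b)}$, $b\in[m]$.

\begin{lemma}
\label{lem:truncation}
Let $H\in A_{[n]}$ and $\tau=\eta^2\|H\|^2/(2mr^3)$. For each $u\in\Omega$ let $L_u\subset A_{G_u}$ be a subspace containing all eigenvectors of $\rho_{G_u}(H)$ with eigenvalue greater than $\tau$. Let $U$ be the orthogonal projection of $H$ onto $\bigotimes_uL_u$. Then
\[
\|H-U\|^2\leq2\cdot2^{-m}\sum_se_r(H,I(s))^2+2\eta\|H\|^2 .
\]
\end{lemma}

\begin{proof}
Order $\Omega$, let $\pi_u$ be the projection onto $L_u$, and put $R_u=(1-\pi_u)\prod_{v<u}\pi_v$ and $H_u=R_uH$. The $R_u$ are mutually orthogonal projections and $H-U=\sum_uH_u$. Each $R_u$ is a tensor product of operators on the groups, so it does not increase the rank of the flattening defined by $I(s)$. Applying the $R_u$ to a best approximation of rank at most $r$ gives
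\[
e_r(H,I(s))^2\geq\sum_ue_r(H_u,I(s))^2 .
\]
Moreover $\rho_{G_u}(H_u)\leq(1-\pi_u)\rho_{G_u}(H)(1-\pi_u)\leq\tau$.

Fix $u=(b,\epsilon)$, and pair each $s$ with the sign vector which differs from it only in position $b$. For each pair, apply Lemma~\ref{lem:crossing} to $H_u$, taking for $B_1$ the factors in $G_u$, for $B_2$ those in $G_{(b,-\epsilon)}$, for $B_3$ the other factors in $I(s)$, and for $B_4$ the rest. This gives
\[
2^{-m}\sum_se_r(H_u,I(s))^2\geq\tfrac12\|H_u\|^2-\sqrt{r^3\tau}\,\|H_u\| .
\]
Now sum over $u$, and use $\sum_u\|H_u\|\leq\sqrt{2m}\,\|H\|$.
\end{proof}

\subsection{Step 4: Random groups of factors}

Take $V$, $W$, $a$, $p^j$ and $V_j$ from Lemma~\ref{lem:decomposition}, and choose $g:[n]\to\Omega$ uniformly at random. From now on $\E$ is the mean over $g$. We will use two facts. For each fixed $s$, the set $I(s)$ is uniformly distributed among the subsets of $[n]$. For each fixed set of at most $k+1$ factors, $g$ fails to be injective on it with probability at most $k^2/m=1/M$.

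\smallskip
\textbf{The approximation}: Decompose $V_j$ according to \eqref{eq:frame} for the frame $p^j$, and let $V_j^g$ be the sum of the components indexed by sets $Y$ on which $g$ is injective. Then $\|V_j^g\|\leq a/M$ and $\E\|V_j-V_j^g\|^2\leq\|V_j\|^2/M$. Put $H=\sum_jV_j^g$. Since $a/\sqrt M\leq\eta$, Minkowski's inequality gives
\begin{equation}
\label{eq:VH}
(\E\|V-H\|^2)^{1/2}\leq2\eta,\qquad(\E\|H\|^2)^{1/2}\leq2 .
\end{equation}
For $u\in\Omega$ put $p_u^j=\bigotimes_{i\in G_u}p_i^j$, and let $K_u\subset A_{G_u}$ be the sum of the $M$ tangent spaces $O_1(p^j|_{G_u})$. Then $H\in\bigotimes_uK_u$. Let $L_u$ be the span of $p_u^1,\dots,p_u^M$ and of the eigenvectors of $\rho_{G_u}(H)$ with eigenvalue greater than $\eta^2\|H\|^2/(2mr^3)$. We have
\[
L_u\subset K_u,\qquad\dim L_u\leq\ell:=M+2mr^3/\eta^2 .
\]
Let $U$ and $U_j$ be the orthogonal projections of $H$ and $V_j^g$ onto $\bigotimes_uL_u$, so that $U=\sum_jU_j$.

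\smallskip
\textbf{The border rank of $U$}: Since $p_u^j\in L_u$, the tensor $U_j$ is a linear combination of products $\bigotimes_ux_u$ in which $x_u=p_u^j$ for all but at most $k$ groups, and the other $x_u$ belong to fixed bases of the spaces $L_u$. There are at most $(2m\ell+1)^k$ such products. An element of $K_u$ is a sum of $M$ tangent vectors, so it has border rank at most $2M$ with respect to the factors $A_i$, $i\in G_u$. Border rank is subadditive, and submultiplicative under tensor products. Hence $U\in\widehat\sigma_R(X)$ as soon as
\[
R\geq M\big(2M(2m\ell+1)\big)^k,
\]
and the right side is $(r/\delta)^{O(\log(r/\delta))}$.

\smallskip
\textbf{The distance from $V$ to $U$}: The function $e_r(\cdot,I)$ is $1$-Lipschitz, and $V$ does not depend on $g$. So Lemma~\ref{lem:truncation} and \eqref{eq:VH} give
\[
\E\|H-U\|^2\leq2\big(E_r(V)^{1/2}+2\eta\big)^2+8\eta\leq2E_r(V)+17\eta .
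\]
Using \eqref{eq:VH} again, together with $\|H-U\|\leq\|H\|$, we obtain
\begin{equation}
\label{eq:VU}
\E\|V-U\|^2\leq2E_r(V)+26\eta .
\end{equation}

\smallskip
\textbf{The inner product of $W$ and $U$}: In the decomposition \eqref{eq:frame} for the frame $p^j$, the tensor $U_j$ involves only sets $Y$ which meet at most $k$ groups. Let $W_j^g$ be the sum of the components of $W$ indexed by such sets. The components with $|Y|\leq k$ have total squared norm at most $\lambda^2$, by Lemma~\ref{lem:decomposition}. A set with $|Y|>k$ can meet at most $k$ groups only if $g$ is not injective on its first $k+1$ elements. Since $\|W\|\leq1$, it follows that $\E\|W_j^g\|^2\leq\lambda^2+1/M$. Therefore
\begin{equation}
\label{eq:WU}
\E|\ip{W}{U}|\leq\frac aM\sum_j\E\|W_j^g\|\leq a\big(\lambda+M^{-1/2}\big)\leq\lambda a+\eta .
\end{equation}

\smallskip
\textbf{Conclusion}: We have
\[
\|T-U\|^2=\|V-U\|^2+\|W\|^2+2\lambda a-2\re\ip{W}{U}.
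\]
By \eqref{eq:VU}, \eqref{eq:WU} and then \eqref{eq:EV},
\[
\E\|T-U\|^2\leq2E_r(V)+\|W\|^2+4\lambda a+28\eta\leq2E_r(T)+32\eta .
\]
So $\|T-U\|^2\leq2E_r(T)+\delta$ for some $g$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Optimality and consequences}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $n\geq2$, and let $A_i$ be the orthogonal sum of a line $\mathbb{C}p_i$, with $\|p_i\|=1$, and of spaces $A_{ij}=\mathbb{C}^d$ for $j\neq i$. For $i<j$ let $T_{ij}$ be the product of the normalized identity matrix in $A_{ij}\otimes A_{ji}$ with the vectors $p_h$, $h\neq i,j$. Put $T=\binom n2^{-1/2}\sum_{i<j}T_{ij}$, a unit tensor.

For any $I$, the terms with $i,j\in I$ sum to a tensor whose flattening has rank at most $1$, and so do the terms with $i,j\notin I$. Hence
\[
e_2(T,I)^2\leq\frac{|I|\,(n-|I|)}{\binom n2}\leq\frac{n}{2(n-1)} .
\]
The subspaces $A_{ij}\otimes A_{ji}\otimes\bigotimes_{h\neq i,j}\mathbb{C}p_h$ are mutually orthogonal, and the projection of any $U\in\widehat\sigma_R(X)$ onto one of them is a $d\times d$ matrix of rank at most $R$. So $\|T-U\|^2\geq1-R/d$. Given $c<2$, choose $n$ and $\delta$ with $c\,n/(2(n-1))+\delta<1$. For any $R$, the inequality with constant $c$ and $r=2$ then fails when $d$ is large.
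\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The sums of $R$ product tensors are dense in $\widehat\sigma_R(X)$, so the first statement follows from Theorem~\ref{thm:main} with $\delta/2$ in place of $\delta$. For the second, the singular values of a unit tensor satisfy $s_j^2\leq1/j$, so the entropy of a flattening is at least $e_r(T,I)^2\log r$. With $r=\lceil2^{4H/\delta}\rceil$ we get $2E_r(T)\leq\delta/2$, and we apply Theorem~\ref{thm:main} with $\delta/4$ in place of $\delta$.
\end{proof}

\end{document}
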